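# The Optimal Waiting Time in the Fuzzy Control of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly a fuzzy controller can bring a chaotic system onto an unstable periodic orbit. For return maps close to a Collet–Eckmann map with a quadratic maximum, the best waiting time with $R$ linguistic labels and parameter perturbations of size $\delta$ is of order $(R\delta)^{-1/2}+\log(1/\delta)$. We construct a rule base that attains this time, under noise and with constants independent of the period, and prove a matching lower bound. A bounded number of rules already shortens the wait of occasional proportional feedback from $\delta^{-1}$ to $\delta^{-1/2}$.

## 1. Introduction

Very small changes of a parameter can hold a chaotic trajectory on an unstable periodic orbit, but only once the trajectory has come close to it. In the OGY method [Ott et al., 1990] and in occasional proportional feedback [Hunt, 1991], perturbations of size $\delta$ act in a window of width about $\delta$. For a one-dimensional return map one then waits about $1/\delta$ cycles.

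Calvo & Cartwright [1998] added a fuzzy controller to occasional proportional feedback, and showed by simulation that it stabilizes orbits of Chua's circuit. They proposed that the fuzzy layer should enlarge the controllable region, tolerate more noise and reach longer periods. They left open how to measure the gain and how to construct the rules systematically. How much, then, can a rule base of a given size achieve?

Later fuzzy designs use matrix inequalities [Tanaka et al., 1998] or fuzzy models of the Poincaré map [Bonakdar et al., 2008]. The wait can be shortened by enlarging the basin or using a window at every point of the orbit [Aston & Bird, 1997; Hansen & González, 2016]. Targeting reaches a logarithmic time by iterating a model or storing a tree of paths [Shinbrot et al., 1990, 1992; Kostelich et al., 1993]. Trade-offs between controller size and entrance time are known for quantized control of linear systems [Fagnani & Zampieri, 2004]. We know of no corresponding law for the control of chaos by small perturbations.

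In this paper we prove such a law, with matching upper and lower bounds. Our rule base collects trajectories at the fold of the return map and relays them to the orbit. The relays descend from the targeting trees just cited. The fold is also where a limiter acts [Corron et al., 2000; Stoop & Wagner, 2003], although a limiter stabilizes an orbit passing through its flat top rather than an arbitrary one. The square root is the one familiar from crises [Grebogi et al., 1983]. What is new is the optimal dependence on $R$ and $\delta$ together, a construction that attains it, and the lower bound, which allows any number of delayed inputs.

## 2. Fuzzy Control of a Return Map

Occasional proportional feedback is meant for strongly dissipative flows, whose successive peaks $x_n$ nearly obey a one-dimensional map. We write such a system as

$$x_{n+1}=F(x_n,u_n)+\sigma g_n(x_n,w_n,u_n),\qquad w_{n+1}=q_n(x_n,w_n,u_n).\tag{1}$$

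Here $u_n$ is the change in the parameter, with $|u_n|\le\delta$, and the unmeasured variables $w_n$ lie in a metric space. We assume that $|g_n|\le1$ and that $g_n$ is 1-Lipschitz in each argument. The map $q_n$ is 1-Lipschitz in $x$ and $u$, and $\frac12$-Lipschitz in $w$.

The term in $\sigma$ represents the thickness of the attractor, modelling error and bounded noise. Our estimates hold for every choice of $g_n$, $q_n$ and $w_0$. They therefore hold also when these are random and independent of $x_0$.

The function $F$ is $C^2$ on $\mathbb R\times[-1,1]$, with bounded first and second derivatives. Put $f=F(\cdot,0)$ and fix $M\ge2$ with $|f'|\le M$. We make three assumptions.

- **(H1)** On some interval, $f$ is a smooth unimodal map with negative Schwarzian derivative and a maximum at $c$, with $f''(c)<0$. Write $c_k=f^k(c)$ and $I=[c_2,c_1]$. Then $f(I)=I$, and every subinterval of $I$ is mapped onto $I$ by some iterate.
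- **(H2)** The numbers $a_k=|(f^{k-1})'(c_1)|^{-1/2}$ decay exponentially. This is the Collet–Eckmann condition.
- **(H3)** The parameter is effective: $|\partial_uF(x,0)|\ge b$ on $I$, where $0<b\le1$.

These hold for $F=a+u-x^2$ for a set of $a$ of positive measure; see Young [1992]. We choose units in which $I$ has length one, and take $x_0$ uniformly distributed on $I$. Lebesgue measure is written $|\cdot|$.

A *fuzzy controller with $R$ labels* has inputs chosen from the present and past peaks $x_{n-i}$ and their differences $x_{n-i}-x_{n-i-1}$. These include the usual error $e$ and change in error $\Delta e$. Peaks before time zero are given fixed values.

Each label belongs to one input. It has a membership function with values in $[0,1]$ that is first nondecreasing and then nonincreasing. Jumps are allowed, so window comparators and quantized inputs are included. If $\mu_1,\dots,\mu_R$ are the current degrees of membership, the output is

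$$u_n=\delta\,\Phi_n(\mu_1,\dots,\mu_R),\qquad |\Phi_n|\le1,\qquad |\Phi_n(\mu)-\Phi_n(\mu')|\le L\sum_i|\mu_i-\mu_i'|.$$

The function $\Phi_n$ stands for the rule table, inference and defuzzification together. It need only be defined on the membership vectors that occur, and the number of rules is unrestricted. Product inference on partitions of unity has $L=1$. If memberships take only the values $0,\frac12,1$, as in the quantized tables of Calvo & Cartwright, every inference method has $L\le4$.

Define

$$S(t)=\sum_{k\ge1}a_k|c_k-t|^{-1/2}.$$

This sum is finite for almost every $t$. In the lower bound, and only when differences are among the inputs, we also assume the following.

- **(H4)** There are $t_*\in\mathbb R$ and $b'>0$ such that $S(t_*)<\infty$ and $|f'(x)-1|\ge b'|x-t_*|$ on $I$.

When $f''<0$ on $I$, this holds unless the critical orbit hits, or approaches exponentially fast, the point where $f'=1$.

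Let $O\subset I$ be a periodic orbit of $f$. The *waiting time* $\tau$ is the least $n$ such that, for some $p\in O$,

$$|x_{n+j}-f^j(p)|\le\delta\quad\text{for all }j\ge0.$$

## 3. Techniques for Optimal Fuzzy Chaos Control

### 3.1. The optimal waiting time

**Theorem.** *Assume (H1)–(H3), and fix $\eta,\kappa\in(0,1)$ and $L\ge1$. There is a constant $K=K(F,\eta,\kappa,L)$ with the following property. Let $\delta\le1/K$, and let $O$ be any periodic orbit in $I$ of period $P\le\delta^{-1/2}$ whose points are at least $\delta$ apart. Put*

$$T=(R\delta)^{-1/2}+\log(1/\delta).$$

**(a)** *If $\sigma\le\delta$, every fuzzy controller with $R$ labels has $\Pr(\tau\le T/K)\le\eta$. If differences are among its inputs, we assume (H4).*

**(b)** *If $\sigma\le\delta^{1+\kappa}$ and $R\ge4P+K$, there is a fuzzy controller with $\Pr(\tau>KT)\le\eta$. It has the single input $x_n$, at most $R$ labels and rules, and Lipschitz constant 1. It is built without knowledge of $g_n$, $q_n$ or $w_n$.*

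**(c)** *If $\sigma\le\delta/K$ and $R\ge4P+K\log^3(1/\delta)$, the conclusion of (b) holds with $R$ replaced by $R/\log(1/\delta)$ in the definition of $T$.*

Any fixed orbit meets the conditions once $\delta$ is small. The noise level in (c) is of the largest possible order, because a disturbance equal to a large multiple of $\delta$ prevents tracking altogether.

Below, $C$ denotes a positive constant that depends only on $F$ and may change from line to line. For comparison with the theorem we shall also prove the following form of the OGY estimate.

**Proposition.** *Let $\sigma=0$. Any controller that acts only within a distance $r\ge\delta$ of $O$ has $\Pr(\tau\le n)\le C(n+1)\,r\sum_{p\in O}S(p)$.*

Table 1 summarizes the consequences.

**Table 1.** Order of the waiting time for a fixed orbit on which $S$ is finite, without noise.

| Controller | Waiting time |
|---|---|
| Windows of width $O(\delta)$ on the orbit | at least $\delta^{-1}$ |
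| Best with a large fixed number of labels | $\delta^{-1/2}$ |
| Best with $R=\delta^{-s}$, $0<s<1$ | $\delta^{-(1-s)/2}$ |
| Best with $R\ge1/(\delta\log^2(1/\delta))$ | $\log(1/\delta)$ |

### 3.2. Known properties of the uncontrolled map

We use three published results, valid under (H1) and (H2). All preimages are taken in $I$.

**(F1)** The map has an ergodic invariant probability measure $\lambda$ with $|A|/C\le\lambda(A)\le C|A|^{1/2}$ for Borel sets $A\subset I$. The upper bound is due to Nowicki & van Strien [1991] and the lower to Keller [1990]. Hence $|f^{-n}(A)|\le C|A|^{1/2}$ for all $n$.

**(F2)** There are $r_0>0$ and $\theta<1$ such that, for every interval $A$ of length at most $r_0$, each component of $f^{-n}(A)$ has length at most $\theta^n$ [Nowicki & Sands, 1998; Rivera-Letelier, 2020, Corollary A].

By (H1) and compactness, one fixed iterate maps every interval of length $r_0$ onto $I$. So (F2) gives $f^n(W)=I$ for every interval $W\subset I$ and all $n\ge C\log(2/|W|)$. Call a maximal interval of monotonicity of $f^n$ a *lap*. A lap cannot be mapped onto $I$ by $f^{n-1}$, so its length is at most $Ce^{-n/C}$.

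**(F3)** There is an interval $Y$ with $c$ in its interior and an induced map $\hat f(x)=f^{t(x)}(x)$, defined almost everywhere on $Y$, with $t\ge1$ integrable. The time $t$ is constant on each interval of a countable partition, and each of these intervals is mapped diffeomorphically onto $Y$. The branches of all iterates of $\hat f$ have uniformly bounded distortion [Bruin et al., 2003].

### 3.3. How much a rule base can change the motion

Cut each lap $J$ of $f^n$ into two *half-laps* $H$ at the preimage of the midpoint of $f^n(J)$. Let $\rho_J$ and $\rho_H$ be the images under $f^n$ of Lebesgue measure on $J$ and $H$. We identify these measures with their densities, and write $\|\cdot\|$ for the total variation norm.

Each $H$ contains one endpoint $\xi$ of $J$. If $\xi$ is $c_1$ or $c_2$, put $k(H)=n+1$ or $n+2$ respectively. Otherwise $f^{n-k}(\xi)=c$ for a unique $k=k(H)\in\{1,\dots,n\}$, since $c$ is not periodic. In every case $f^n(\xi)=c_{k(H)}$.

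Let $m_H(h)$ be the $\rho_H$-mass within distance $h$ of $c_{k(H)}$, and let $m_J(h)$ be the sum over the two halves of $J$. The next lemma adapts, lap by lap, arguments of Misiurewicz [1981] and Nowicki & van Strien [1991].

**Lemma 1.** *The density $\rho_J$ is first nonincreasing and then nondecreasing on $f^n(J)$. For all $n\ge0$ and $h>0$,*

$$\sum_{H:\,k(H)=k}m_H(h)\le Ca_k\sqrt h,\qquad\text{and hence}\qquad\sum_Jm_J(h)\le C\sqrt h,\tag{2}$$

$$\rho_H(y)\le4m_H(h)/h\quad\text{if }|y-c_{k(H)}|\ge h,\tag{3}$$

$$\rho_H(A)\le5m_H(h)\quad\text{if }|A|\le h.\tag{4}$$

*Proof.* Let $\psi$ be the inverse of a monotone branch of an iterate of $f$. The negative Schwarzian derivative makes $|\psi'|^{-1/2}$ concave, which gives the first assertion.

A nonnegative concave function loses at most half its value over the first half of an interval. Therefore

$$|\psi'(y)|\le4|\psi'(y')|\tag{5}$$

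whenever $y'$ lies between $y$ and the endpoint of the domain of $\psi$ nearest to $y$. Averaging over $y'$ gives (3). Splitting $A$ at distance $h$ from $c_{k(H)}$ then gives (4).

To prove (2) for $k=k(H)\le n$, let $\psi$ be the inverse of $f^{k-1}:f^{n-k+1}(J)\to f^n(J)$. It sends $c_k$ to $c_1$, and $|\psi'(c_k)|=a_k^2$. By (5), every $x$ counted in $m_H(h)$ has $f^{n-k+1}(x)$ within $4a_k^2h$ of $c_1$. Half-laps have disjoint interiors, so (F1) bounds the sum by $Ca_k\sqrt h$.

For each of $k=n+1$ and $k=n+2$ there is one half-lap. For it, (5) gives $\rho_H\le Ca_k^2$, so $m_H(h)\le Ca_k^2\min(h,1)\le Ca_k\sqrt h$. ∎

A control signal may be very steep. The next lemma removes its steep parts by the usual covering argument.

**Lemma 2.** *Let $E\subset\mathbb R$, and let $v:E\to[-\varepsilon,\varepsilon]$ have total variation at most $\varepsilon$. There are a Borel set $B$ with $|B|\le4\varepsilon$ and a $\frac12$-Lipschitz function $\tilde v$ on $\mathbb R$ that agrees with $v$ on $E\setminus B$. They can be chosen so that the increasing map $\phi(y)=y+\tilde v(y)$ satisfies, for every lap $J$,*

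$$\|\phi_*\rho_J-\rho_J\|\le Cm_J(\varepsilon).$$

*Proof.* Let $B$ be the union of the intervals $[y,y']$ with endpoints in $E$ and $|v(y')-v(y)|>(y'-y)/2$. It differs from the union of their interiors by a countable set.

Any compact subset of the latter union is covered by two finite families of these intervals, each family having disjoint interiors. Each family has total length at most $2\varepsilon$, so $|B|\le4\varepsilon$.

On $E\setminus B$ the function $v$ is $\frac12$-Lipschitz. Extend it by continuity, linearly across bounded gaps, and by constants on unbounded gaps. (If $E\setminus B$ is empty, take $\tilde v=0$.) The extension has size and variation at most $\varepsilon$.

Let $r$ be the restriction of $\rho_J$ to the points at distance at least $\varepsilon$ from both ends of $f^n(J)$. Then $\|\rho_J-r\|=m_J(\varepsilon)$. By Lemma 1, $\sup r\le4m_J(\varepsilon)/\varepsilon$ and $\operatorname{var}r\le4\sup r$. Changing variables,

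$$\|\phi_*r-r\|=\int|r(y)-r(\phi(y))\phi'(y)|\,dy\le2\varepsilon\operatorname{var}r+\sup r\int|\tilde v'|\le36\,m_J(\varepsilon).$$

The part $\rho_J-r$ contributes at most $2m_J(\varepsilon)$. ∎

The *itinerary* of a trajectory records on which side of $c$ each point lies. The laps of $f^n$ correspond to the itineraries of length $n$ that occur for $f$. The following lemma is the main step, and serves for both bounds.

**Lemma 3.** *Run (1) with a controller as in part (a) of the theorem and put $\varepsilon=CLR\delta$, or run it with $u_n\equiv0$ and put $\varepsilon=C\sigma$. For each $n$ there are disjoint Borel sets $G_J\subset I$, indexed by the laps of $f^n$, with two properties.*

1. *If $x_0\in G_J$, then $x_0,\dots,x_{n-1}$ lie in $I$ and have the itinerary of $J$.*
2. *If $\nu_J(A)=\Pr(x_0\in G_J,\ x_n\in A)$, then $E_n:=\sum_J\|\nu_J-\rho_J\|\le Cn\sqrt\varepsilon$.*

*Proof.* The case $\varepsilon=0$ is trivial. Otherwise we use induction on $n$, starting from $G_I=I$.

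We also require that $x_0,\dots,x_n$ be strictly monotone functions of $x_0$ on $G_J$. When differences are inputs, we further require that each $x_i-x_{i-1}$, for $1\le i\le n$, be monotone on each of the two parts into which $x_{i-1}=t_*$ divides $G_J$.

Let $J'\subset J$ be a lap of $f^{n+1}$. Let $I'$ be the component of $I\setminus\{c\}$ into which $f^n$ maps its interior, so that $\rho_{J'}=f_*(1_{I'}\rho_J)$. Put $G'=\{x_0\in G_J:x_n\in I'\}$.

*The perturbation has small variation.* On $G'$ each $x_i$, $i\le n$, has variation at most 1. A label of a peak has variation at most 2, and a label of a difference at most 5. Thus $\operatorname{var}u_i\le U$ for $i\le n$, where $U=5LR\delta$ with control and $U=0$ without. Next,

$$\operatorname{var}w_{i+1}\le1+U+\tfrac12\operatorname{var}w_i,$$

so $\operatorname{var}w_n\le2(1+U)$, and the term $g_n$ has variation at most $3(1+U)$.

The function $F(x,u)-f(x)$ has $u$-derivative $O(1)$ and $x$-derivative $O(|u|)$. It follows that

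$$v=x_{n+1}-f(x_n)$$

has size and variation at most $\varepsilon$ on $G'$. We may regard $v$ as a function of $x_n$ or of $f(x_n)$.

*Keeping the difference monotone.* If differences are not inputs, put $A_{J'}=\emptyset$ and omit this step. Otherwise, by (H4), the coordinate $s=f(x_n)-x_n$ is strictly monotone in $x_n$ on each side of $t_*$. Moreover $x_{n+1}-x_n=s+v$.

Apply Lemma 2 to $v$ as a function of $s$ on each side. Let $A_{J'}\subset I$ be the set of values of $x_n$ corresponding to the two exceptional sets. Off $A_{J'}$, the difference $s+v$ is monotone on each side, as required. By (H4),

$$\int_{A_{J'}}|x-t_*|\,dx\le C\varepsilon.$$

Let $H$ be a half of $J$, and put $k=k(H)$ and $h=|c_k-t_*|/2$. The part of $A_{J'}$ at distance at least $h$ from $t_*$ has measure at most $C\varepsilon/h$. The rest has measure at most $C\sqrt\varepsilon$ and lies at distance at least $h$ from $c_k$. By (4) and (3),

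$$\rho_H(A_{J'})\le5m_H(C\varepsilon/h)+C\sqrt\varepsilon\,m_H(h)/h.$$

Each $J$ contains at most two laps $J'$. Summing with (2) gives

$$\sum_{J'}\rho_J(A_{J'})\le CS(t_*)\sqrt\varepsilon.\tag{6}$$

*Keeping the peak monotone.* Apply Lemma 2 to $v$ as a function of $y=f(x_n)$, obtaining $B$ and $\phi$. Set

$$G_{J'}=\{x_0\in G':x_n\notin A_{J'},\ f(x_n)\notin B\}.$$

On this set $x_{n+1}=\phi(f(x_n))$, which is strictly monotone. With $\nu'=f_*(1_{I'\setminus A_{J'}}\nu_J)$ we have $\nu_{J'}=\phi_*(1_{B^c}\nu')$. Hence

$$\|\nu_{J'}-\rho_{J'}\|\le\|1_{I'}(\nu_J-\rho_J)\|+\rho_J(A_{J'})+\rho_{J'}(B)+\|\phi_*\rho_{J'}-\rho_{J'}\|.$$

Now sum over $J'$. The first terms add up to at most $E_n$, and the second are bounded by (6). The last two are at most $Cm_{J'}(4\varepsilon)$, by (4) and Lemma 2, and so add up to at most $C\sqrt\varepsilon$ by (2). Thus $E_{n+1}\le E_n+C\sqrt\varepsilon$. Sets with different itineraries are disjoint, which completes the induction. ∎

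### 3.4. The lower bounds

*Proof of part (a).* Let $O_r$ be the $r$-neighbourhood of $O$. If $\tau\le n$, then $x_n\in O_\delta$. The sets $G_J$ have total measure at least $1-E_n$. So Lemma 3 and (F1) give

$$\Pr(\tau\le n)\le|f^{-n}(O_\delta)|+2E_n\le C\delta^{1/4}+Cn\sqrt{LR\delta}.\tag{7}$$

We also have $|x_n-f^n(x_0)|\le C\delta M^n$. If $M^n\le\delta^{-1/4}$, then (F1) gives

$$\Pr(\tau\le n)\le|f^{-n}(O_{C\delta^{3/4}})|\le C(P\delta^{3/4})^{1/2}\le C\delta^{1/8}.\tag{8}$$

Take $n=\lfloor T/K\rfloor$. Use (7) if $(R\delta)^{-1/2}\ge\log(1/\delta)$, and (8) otherwise. For large $K$ the result is at most $\eta$. ∎

*Proof of the proposition.* Use (3) with $h=|y-c_k|$, and then (2). This shows that the density of $f^j(x_0)$ is at most $CS(y)$ for every $j$; compare Young [1992].

For any $z$, the integral of $|y-z|^{-1/2}$ over $|y-p|\le r$ is at most $Cr|p-z|^{-1/2}$. Hence $|f^{-j}(O_r)|\le Cr\sum_pS(p)$. The trajectory is uncontrolled until it enters $O_r$, and it must do so by time $\tau$. Summing over $j\le n$ proves the claim. ∎

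### 3.5. Building the rule base

Put $\omega=b\delta/(4M)$. The *window* at $z\in I$ is $[z-\omega,z+\omega]$. Given an aim point $a$ with $|a-f(z)|\le2M\omega$, we use in this window the proportional law

$$u=\frac{a-f(z)-f'(z)(x-z)}{\partial_uF(z,0)}.\tag{9}$$

Then $|u|\le3M\omega/b\le\delta$. By Taylor's theorem the next peak lies within $C_1\delta^2+\sigma$ of $a$, where $C_1$ depends only on $F$.

We shall choose an integer $\ell\ge1$ such that

$$M^{\ell-1}(C_1\delta^2+2\sigma)\le\omega.\tag{10}$$

After one correction followed by uncontrolled steps, the trajectory then stays within $\omega$ of $a,f(a),\dots,f^{\ell-1}(a)$.

*Holding windows.* Place a window at each $p\in O$, with aim point $f(p)$. These windows are disjoint, and by (10) each is mapped into the next. A trajectory that enters one is captured. When $\sigma=0$ the error is at most $C$ times its previous square, so both the error and the control tend to zero.

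*Relay windows.* For $z\in I$, let $d(z)$ be the least $d\ge1$ for which some $a\in I$ satisfies

$$|a-f(z)|\le2M\omega,\qquad f^{d-1}(a)\in O.$$

Choose such an $a$ as the aim point of $z$, and write $y_j(z)=f^{j-1}(a)$. By (F2), $d(z)\le D:=C\log(1/\delta)$.

Minimality gives the property that prevents different windows from interfering:

$$1\le j<d(z),\quad z'\in I,\quad|z'-y_j(z)|\le2\omega\quad\Longrightarrow\quad d(z')\le d(z)-j.\tag{11}$$

Indeed, $y_{j+1}(z)$ is an admissible aim point for $z'$.

Start with windows at the $N$ points $c_1,\ c_1-\omega,\ \dots,\ c_1-(N-1)\omega$, where $N\omega\le1$. They cover the highest peaks, $[c_1-N\omega,c_1+\omega]$. Whenever there is a relay window at $z$ with $d(z)>\ell$, add one at $y_\ell(z)$. By (11), each starting point generates at most $Q=D/\ell+1$ windows.

*Labels and rules.* Assign a point to a holding window if it lies in one. Assign any other point of a relay window to the nearest relay centre, breaking ties to the left. Since all windows have the same length, each receives an interval, possibly empty.

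On such an interval, with endpoints $\alpha<\beta$, introduce the labels $(\beta-x)/(\beta-\alpha)$ and $(x-\alpha)/(\beta-\alpha)$, both zero outside it. Give each label one rule, whose consequent is the value of (9) at $\alpha$ or at $\beta$ respectively. An interval reduced to a point needs one crisp label.

The sum of the consequents, weighted by membership, reproduces (9) in the windows and is zero elsewhere. This controller has Lipschitz constant 1 and at most $2(P+NQ)$ labels and rules.

**Lemma 4.** *If $x_n$ lies in any window, then $\tau\le n+D$.*

*Proof.* This is clear for holding windows. If $x_n$ is assigned to a relay centre $z$, we prove $\tau\le n+d(z)$ by induction on $d(z)$.

By (10), $x_{n+j}$ stays within $\omega$ of $y_j(z)$ for $j\le\min(\ell,d(z))$, up to and including the first time it enters a window. It does enter one by then, since the last of these points $y_j(z)$ is either in $O$ or a relay centre.

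Let $j\ge1$ be the first such time. If $x_{n+j}$ is in a holding window, we are done. Otherwise $j<d(z)$, and $x_{n+j}$ is assigned to a centre $z'$ within $2\omega$ of $y_j(z)$. By (11), $d(z')\le d(z)-j$, and the induction hypothesis applies. ∎

### 3.6. Waiting for the fold

The windows at the highest peaks have total width about $N\omega$. They receive the image of an interval about $c$ of width about $\sqrt{N\omega}$. We estimate the time needed to reach this interval by a standard second moment argument.

**Lemma 5.** *For each $\eta>0$ there is $C_\eta$ such that, for every interval $V\subset Y$,*

$$|\{x\in I:f^j(x)\notin V\text{ for all }j\le C_\eta/|V|\}|\le\eta.$$

*Proof.* First let $x$ be uniform on $Y$, and put $v=\Pr(V)$. Call the branch domains of $\hat f^k$ the $k$-cylinders. They lie in laps of $f^k$, so each has probability at most $Ce^{-k/C}$. By bounded distortion there is $\Gamma$ such that, for each $k$-cylinder $Z$,

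$$\Gamma^{-1}\Pr(A)\le\Pr(\hat f^{-k}A\mid Z)\le\Gamma\Pr(A).\tag{12}$$

Choose $k_0\le C\log(2/v)$ so that $k_0$-cylinders have probability at most $v/4$. Let $W$ be the union of those contained in $V$. Then $v/2\le\Pr(W)\le v$.

The $k$-cylinders meeting $V$ have total probability at most $v+Ce^{-k/C}$. Hence

$$\Pr(W\cap\hat f^{-k}W)\le\Gamma v\,(v+Ce^{-k/C}).$$

Let $n=\lceil1/v\rceil$, and let $X$ count the $j\in\{0,\dots,n-1\}$ with $\hat f^j(x)\in W$. By (12),

$$\mathbb EX\ge\frac1{2\Gamma},\qquad\mathbb EX^2\le2n\Gamma^2v\,(nv+C)\le C.$$

The Cauchy–Schwarz inequality gives $\Pr(X\ge1)\ge1/C$.

The event $X\ge1$ is a union of $(n+k_0)$-cylinders. By (12), the probability of missing $V$ during $i$ successive blocks of $n+k_0$ returns is at most $(1-1/C)^i$. These blocks take on average at most $\Gamma i(n+k_0)\,\mathbb Et\le Ci/v$ iterates of $f$. Choosing $i$ large and using Markov's inequality proves the assertion for $x$ uniform on $Y$.

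Finally, by (F1), almost every point of $I$ enters $Y$. The entrance time is finite and the entrance point has an absolutely continuous law. Neither depends on $V$, so the assertion extends to $I$ after enlarging $C_\eta$. ∎

*Proof of parts (b) and (c).* For (b), take $\ell=\lceil\kappa\log(1/\delta)/(2\log M)\rceil$, so that $Q\le C/\kappa$. For (c), take $\ell=1$, so that $Q\le C\log(1/\delta)$. In both cases (10) holds when $K$ is large. Put

$$N=\min\{\lfloor R/(4Q)\rfloor,\lfloor1/\omega\rfloor\}.$$

The controller has at most $2P+R/2\le R$ labels. For large $K$ we have $N\ge1$ in (b) and $N\ge\log^2(1/\delta)$ in (c). In both cases the quantity

$$\zeta=\frac{\sigma\log^2(1/\delta)}{N\omega}$$

can be made as small as we please by increasing $K$.

Let $h=\sqrt{N\omega}/C$ and $V=[c-h,c+h]$. Choose the constant so that $V\subset Y$, and so that $f(x)\ge c_1-N\omega/2$ whenever $x\in I$ and $|x-c|\le2h$. Since $\sigma\le\omega/2$, an uncontrolled step from such an $x$ lands in a window.

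The controlled trajectory agrees with the uncontrolled trajectory of (1) until it first enters a window. It therefore suffices to show that the uncontrolled trajectory, disturbance included, comes within $2h$ of $c$ soon enough.

By Lemma 5, choose $n\le C_\eta/h$ so that the orbit under $f$ meets $V$ by time $n$ with probability at least $1-\eta/2$. Choose $m\le C\log(1/\delta)$ so that laps of $f^m$ are shorter than $\delta$.

Call a lap $J$ of $f^{n+m}$ *good* if it contains a point $\xi$ with $f^j(\xi)\in V$ for some $j\le n$. The good laps have total length at least $1-\eta/2$. Apply Lemma 3 with $u\equiv0$. The sets $G_J$ of the good laps have total measure at least

$$1-\eta/2-C(n+m)\sqrt\sigma.$$

This is at least $1-\eta$ for large $K$, because $(n+m)\sqrt\sigma\le C_\eta'\sqrt\zeta$.

Fix a good lap $J$, with its $\xi$ and $j$, and let $x_0\in G_J$. Let $\psi_i$ be the inverse of $f$ on the closed side of $c$ containing $x_i$, extended to $\mathbb R$ by constants. Put $\Psi_0=\mathrm{id}$ and $\Psi_i=\psi_j\circ\dots\circ\psi_{j+i-1}$ for $1\le i\le m$.

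The range of $\Psi_i$ is the lap of $f^i$ containing $f^j(J)$, and $\Psi_i$ is the inverse of $f^i$ on that lap, extended by constants. By (F1), it maps any interval of length $\sigma$ to one of length at most $C\sqrt\sigma$. For $i<m$ we have

$$\Psi_i(x_{j+i})=\Psi_{i+1}(f(x_{j+i})),\qquad|f(x_{j+i})-x_{j+i+1}|\le\sigma.$$

Summing over $i$ gives $|x_j-\Psi_m(x_{j+m})|\le Cm\sqrt\sigma$. The points $\Psi_m(x_{j+m})$ and $f^j(\xi)$ lie in the same lap of $f^m$. Thus, for large $K$,

$$|x_j-f^j(\xi)|\le Cm\sqrt\sigma+\delta\le C\sqrt\zeta\,h+\delta\le h,$$

where we used $h\ge\sqrt\delta/C$. So $|x_j-c|\le2h$, and $x_{j+1}$ lies in a window.

By Lemma 4, with probability at least $1-\eta$,

$$\tau\le n+1+D\le C_\eta''\left(\sqrt{\frac{Q}{R\delta}}+\log\frac1\delta\right).$$

The two bounds on $Q$ give (b) and (c). ∎

## 4. An Example: Three Rules for the Quadratic Map

For

$$x_{n+1}=2-x_n^2+u_n,\qquad x_n\in[-2,2],$$

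the gain can be computed by hand. We stabilize the fixed point $x=1$, with $\delta\le1/4$. Here we draw $x_0$ from the invariant density $1/(\pi\sqrt{4-x^2})$.

The points $p_i=-2\cos(2\pi/(3\cdot2^i))$ satisfy $p_0=1$ and $f(p_i)=p_{i-1}$. Let $j$ be the least integer with $2^j\ge2\pi/(3\sqrt\delta)$, and put

$$\beta=2+p_j=4\sin^2\frac{\pi}{3\cdot2^j}\le\delta.$$

Table 2 gives the controller, whose output is the sum of the consequents weighted by membership.

**Table 2.** Labels and rules. Memberships vanish outside the stated ranges.

| Label | Membership | Range | Consequent |
|---|---|---|---|
| FOLD | $1-x^2/\beta$ | $x^2\le\beta$ | $-\beta$ |
| LOW | $\frac12-(x-1)/\delta$ | $\lvert x-1\rvert\le\delta/2$ | $-\delta$ |
| HIGH | $\frac12+(x-1)/\delta$ | $\lvert x-1\rvert\le\delta/2$ | $\delta$ |

The last two rules give $u=2(x-1)$, so that $x_{n+1}-1=-(x_n-1)^2$ in their window. The first rule is a limiter. It sends every point of its range to $2-\beta=-p_j$. The trajectory then follows $p_{j-1},\dots,p_1,p_0=1$, meeting no other window on the way.

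The substitution $x=-2\cos\vartheta$ turns $f$ into the tent map on $[0,\pi]$, with $\vartheta$ uniformly distributed. The signs of the uncontrolled $x_n$ are therefore independent fair coin tosses. The range of FOLD is $|\vartheta-\pi/2|\le\pi/(3\cdot2^j)$.

If $x_{n+1}$ is positive and the next $j$ points are negative, then $|\vartheta_n-\pi/2|\le\pi/2^{j+2}$. So $x_n$ is in the range of FOLD, and $\tau\le n+j+1$. This pattern of $j+1$ signs cannot overlap itself, so the mean time until it is first completed is $2^{j+1}$. Hence

$$\mathbb E\tau\le2^{j+1}\le\frac{8\pi}{3\sqrt\delta}.$$

By contrast, let a controller act only in $|x-1|\le\delta$, and let $\chi$ be the invariant measure of this window. Then $\Pr(\tau\le n)\le(n+1)\chi$, so $\mathbb E\tau\ge1/(2\chi)-1/2$. At $\delta=10^{-4}$, these formulae give a mean wait of at most 512 cycles for the three rules, and more than 13,000 cycles for the single window.

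In Chua's circuit, $x_n$ would be the peak voltage, $u_n$ the pulse applied to the slope of the nonlinear resistor, and $w_n$ the coordinate transverse to the attractor. Wherever its return map has the form (1) under our assumptions, the theorem places the additional rules at the highest peaks and says what they gain. We have not verified those assumptions for particular component values of the circuit.

## 5. Conclusions

We have shown that, for nearly one-dimensional Collet–Eckmann return maps, the optimal waiting time of fuzzy control is of order $(R\delta)^{-1/2}+\log(1/\delta)$. This gives a quantitative form to the three proposals of Calvo & Cartwright. A fixed rule base captures trajectories from a region of width $\sqrt\delta$ rather than $\delta$. Noise of the same order as the control can be tolerated, at a logarithmic cost in rules. Long orbits need a number of rules proportional to their period, with no deterioration in the constants.

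The lower bound shows that delayed inputs, the change in error (under (H4)) and more elaborate rule tables improve the time by at most a constant factor. It also shows that the logarithmic time of targeting requires of order $1/(\delta\log^2(1/\delta))$ labels.

Our construction needs a model of the return map, and our lower bound does not cover controllers with an internal state or with unbounded inference gain $L$. It remains to treat these cases, to verify the hypotheses for Chua's circuit, and to find the corresponding law for attractors that are not thin.
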